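\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\kk}{\mathbf{k}}

\title{Interference Queueing Networks in Heavy Traffic\\ and the Gaussian Free Field}
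\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Place a processor sharing queue at each point of $\Z^d$, feed the queues with independent Poisson arrivals, and let each customer be slowed down by the interference it receives from nearby queues. This model of a large wireless network is stable at every load $1-\eps<1$, but its stationary law is not explicit. We determine this law asymptotically as $\eps\to0$, jointly in space and time, in every dimension, and for a class of service rates that includes the Shannon rate. The exponential limit of classical heavy traffic theory does not appear. Each queue concentrates around its mean, which is of order $\eps^{-1}$, and has Gaussian fluctuations. Their variance is of order $\eps^{-3/2}$, $\eps^{-1}\log(1/\eps)$ and $\eps^{-1}$ for $d=1$, $d=2$ and $d\ge3$. On the length scale $\eps^{-1/2}$, the queue lengths converge to the massive Gaussian free field, and on the time scale $\eps^{-2}$ they follow the stochastic heat equation. The covariance of two queues is asymptotic to an explicit Green function. At load one, the network started empty grows like $\sqrt t$, again with Gaussian fluctuations. The proofs combine a local form of rate conservation with positive association.
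\end{abstract}

\section{Introduction}

This paper is about the heavy traffic behavior of the interference queueing network of Sankararaman, Baccelli and Foss \cite{SBF}. The network has one queue at each site of $\Z^d$, $d\ge1$, and customers arrive at the queues according to independent Poisson processes of rate $\lambda$. The interaction is described by a non-negative \emph{interference sequence} $(a_j)_{j\in\Z^d}$ with $a_0=1$ and $a_j=a_{-j}$. We assume that its support generates $\Z^d$ and lies in $B_L:=\{j:\|j\|_\infty\le L\}$ for some finite $L$. When the queue lengths are $x=(x_i)$, each customer of queue $i$ leaves at rate $h(I_i)$, where
\[
I_i=(ax)_i:=\sum_j a_jx_{i-j}
\]
is the interference at $i$. The function $h:[1,\infty)\to(0,\infty)$ is non-increasing and $C^1$. We assume that, for some constants $\beta,\beta_->0$ and $C<\infty$,
\begin{equation}\label{eq:h}
h(z)=\frac{1+\omega(z)}{z-1+\beta}\le\frac1{z-1+\beta_-},\qquad |\omega(z)|+z|\omega'(z)|\le Cz^{-2}.
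\end{equation}

In the wireless interpretation, a site is a small region of space, a customer is a link with an exponentially distributed file to send, and $h$ is its bit rate. The model of \cite{SBF} is $h(z)=1/z$, for which $\beta=1$ and $\omega\equiv0$. This is the low signal-to-interference approximation of the Shannon rate $h(z)=\log(1+\frac1{N+z-1})$ with noise power $N>0$, which is used in \cite{SB}. The Shannon rate itself satisfies \eqref{eq:h}, with $\beta=N+\frac12$ and $\beta_-=N$. All the theorems below are new already for $h(z)=1/z$.

Put $A:=\sum_ja_j$ and $\eps:=1-\lambda A$. For $\eps>0$, the network started empty converges to its \emph{minimal stationary solution}, which we denote by $X=(X_i(t))$. For $h(z)=1/z$ this is the main theorem of \cite{SBF}, where the mean $\E X_0=\lambda/\eps$ is also computed. To dimension a network one needs more than the mean: one needs to know how much a queue fluctuates, how far congestion extends, and how long it lasts. These questions matter most near capacity. They are difficult here, because the dynamics is not reversible and has neither a product form nor a mean-field structure.

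Our main result answers them by identifying the whole process $X$ as $\eps\to0$. Define
\[
m:=\frac{\lambda\beta}{\eps},\qquad \kappa:=Am+\beta-\tfrac12,\qquad H:=\mathrm{Id}-\lambda a,\qquad G:=H^{-1}=\sum_{n\ge0}(\lambda a)^n .
\]
We identify a convolution operator with its kernel. Thus $G(j)$ is the Green function of the random walk with step law $a/A$, killed with probability $\eps$ at each step. Let $\Sigma:=A^{-1}\sum_ja_j\,jj^{\mathsf T}$ be the covariance matrix of a step. For $d\geq3$, let $G_*$ be the Green function without killing. Let $\Xi$ be the centered Gaussian field with
\[
\E\big[\ip{f}{\Xi(s)}\ip{f'}{\Xi(t)}\big]=\lambda\kappa\,\ip{f}{Ge^{-|t-s|H/\kappa}f'},\qquad\text{where }\ip fv:=\sum_if_iv_i .
\]
It is the stationary solution of $d\Xi=-\kappa^{-1}H\Xi\,dt+\sqrt{2\lambda}\,dB$, with independent Brownian motions $B_i$. At a fixed time it is a massive Gaussian free field on the grid. We write $\sigma(f)^2:=\lambda\kappa\ip{f}{Gf}$, and note that $\lambda\kappa=m+O(1)$. Throughout, $\chi$ is an arbitrary exponent in $(0,\frac14)$ if $d=1$, and in $(0,\frac12)$ if $d\ge2$.

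\begin{theorem}\label{thm:main}
For every $K<\infty$ there is $C<\infty$ such that the following holds for all small $\eps>0$. Let $t_1,\dots,t_n\in\R$, let each of $f_1,\dots,f_n:\Z^d\to\R$ be supported on at most $\eps^{-K}$ sites, and put $S:=\sum_l\sigma(|f_l|)$. Then
\[
\Big|\,\E\exp\Big(\ii\sum_l\ip{f_l}{X(t_l)-\E X_0}\Big)-\E\exp\Big(\ii\sum_l\ip{f_l}{\Xi(t_l)}\Big)\Big|\le C\eps^{\chi}(S+S^3).
\]
Moreover, $\E X_0=m+O(1)$.
\end{theorem}

The proof is completed in Section \ref{sec:gauss}. The bound is uniform over test functions and times, so it describes a single queue as well as the network at large scales. In the next corollary, convergence is that of finite-dimensional distributions.

\begin{corollary}\label{cor:limits}
As $\eps\to0$, the following limits hold.
\begin{enumerate}
\item $X_0/m\to1$ in probability, and $(X_0-m)/\sqrt{mG(0)}$ converges to a standard normal variable.
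\item If $d\ge3$, the field $\big((X_i-m)/\sqrt m\big)_{i\in\Z^d}$ converges to the Gaussian free field on $\Z^d$ with covariance $G_*$.
\item For every $d\ge1$, the field
\[
\Phi^\eps_t(\psi):=\sqrt{A/\beta}\;\eps^{1+d/4}\sum_i\psi(\sqrt\eps\, i)\big(X_i(\beta t/\eps^2)-\E X_0\big),\qquad \psi\in C_c^\infty(\R^d),\ t\in\R,
\]
converges to the stationary solution of
\[
\partial_t\Phi=\tfrac12\nabla\!\cdot\!\Sigma\nabla\Phi-\Phi+\sqrt2\,\dot W,
\]
where $\dot W$ is space-time white noise. In particular, $\Phi_0^\eps$ converges to the massive Gaussian free field on $\R^d$ with covariance $(1-\frac12\nabla\!\cdot\!\Sigma\nabla)^{-1}$.
\end{enumerate}
\end{corollary}

It is asked in \cite[Section 1.1]{SBF} how the correlation between two queues decays with their distance. Our next result gives the answer in heavy traffic. Let $w_0(j):=\eps^{-1/2}$ if $d=1$, and $w_0(j):=(1+|j|)^{2-d}$ if $d\ge2$.

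\begin{theorem}\label{thm:cov}
There is $c_0>0$ such that, for every $K$, all small $\eps>0$ and all $j\in\Z^d$,
\[
|\Cov(X_0,X_j)-mG(j)|\le C\eps^\chi\, m\,w_0(j)\,e^{-c_0\sqrt\eps|j|}+C_K\eps^K .
\]
Consequently $\Cov(X_0,X_j)=(1+O(\eps^\chi))\,mG(j)$, uniformly in $|j|\le K\eps^{-1/2}$, and
\[
\Var X_0\sim\frac{m}{\sqrt{2\Sigma\eps}}\quad(d=1),\qquad \frac{m\log(1/\eps)}{2\pi\sqrt{\det\Sigma}}\quad(d=2),\qquad mG_*(0)\quad(d\ge3).
\]
\end{theorem}

We prove this in Section \ref{sec:cov}. For $d=1$ it shows that the correlation coefficient of $X_0$ and $X_j$ is $\exp(-|j|\sqrt{2\eps/\Sigma})+o(1)$.

Our remaining results concern the network $x(t)$ started empty at time $0$ and driven by the same data as $X$. The first, proved in Section \ref{sec:cftp}, bounds the time needed to reach the stationary regime.

\begin{proposition}\label{prop:mix}
For every $\alpha>2$ and $K<\infty$, all small $\eps>0$ and all $t\ge\eps^{-\alpha}$, we have $\PP[x_0(t)\ne X_0(t)]\le C\eps^K$.
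\end{proposition}

The second describes times up to the order $\eps^{-2}$, and includes the critical load $\eps=0$. Put $\gamma(z):=\sqrt z$ for $d=1$, $\gamma(z):=\log z$ for $d=2$, and $\gamma(z):=1$ for $d\ge3$.

\begin{theorem}\label{thm:crit}
Let $t\to\infty$, and let $\eps=\eps(t)\ge0$ be such that $\eps\sqrt t$ stays bounded. Let $\mu=\mu(t)$ be the value at time $t$ of the solution of
\[
(A\mu+\beta-\tfrac12)\dot\mu=\lambda\beta-\eps\mu,\qquad \mu(0)=1 .
\]
Then $(x_0(t)-\mu)/\sqrt{v_t}$ converges to a standard normal variable, where $v_t\asymp\mu\gamma(\mu)$ is given by \eqref{eq:vt}. If $\eps=0$, then $\mu=\sqrt{2\beta t}/A+O(1)$ and
\[
v_t\sim\frac{32}{35}\sqrt{\frac{A}{\pi\beta\Sigma}}\,\mu^{3/2}\quad(d=1),\qquad\frac{\mu\log\mu}{2\pi\sqrt{\det\Sigma}}\quad(d=2),\qquad \mu G_*(0)\quad(d\ge3).
\]
If $\eps=0$ and $d\ge3$, the field $((x_i(t)-\mu)/\sqrt\mu)_{i\in\Z^d}$ converges to the Gaussian free field with covariance $G_*$.
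\end{theorem}

The proof is in Section \ref{sec:crit}. On the line, for example, a critically loaded queue has length of order $t^{1/2}$ and fluctuations of order $t^{3/8}$.

\subsection{Open Questions and Conjectures}

Our proofs use the finite range of the interference. For slowly decaying path loss, the form of $G$ suggests other exponents.

\begin{conjecture}
If $a_j\sim|j|^{-d-s}$ with $0<s<2$, then the correlation length is of order $\eps^{-1/s}$, and the scaling limit is the Gaussian field with covariance proportional to $(1+c(-\Delta)^{s/2})^{-1}$ for some $c>0$.
\end{conjecture}

\begin{question}
Does part 3 of Corollary \ref{cor:limits} extend to non-exponential file sizes, and to the continuum model of \cite{SB}?
\end{question}

\subsection{Main Ideas in the Analysis}

Linearizing the service rates does not give the right answer. For $h(z)=1/z$ the rates are scale invariant, so every flat configuration has the same drift $-\eps/A$, and nothing in the linearized drift singles out the level $m$. The force that holds the queues at $m$ comes from a quadratic term in their local fluctuations. One would normally average such a term against a known invariant measure, and none is available here.

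We instead remove the term by a change of variables. With $u=x-m$, consider the field
\[
Z_i=\kappa u_i+\tfrac12u_i(au)_i .
\]
This is a local and centered version of the functional to which rate conservation is applied in \cite{SBF}. Its drift is $-\kappa^{-1}HZ$ plus an error. The main algebraic point, Proposition \ref{prop:error}, is that the large part of this error is a sum of \emph{second} differences in space. First differences would not be enough, because the resulting error bound would be as large as the fluctuations themselves.

We use this structure in two ways. On a torus, a stopping time argument shows that a flat configuration stays nearly flat for any polynomial time. A coupling transfers this to $X$. Such pointwise bounds are too weak for spatial averages in high dimension, whose fluctuations are very small. But the error terms also have small Lipschitz constants, and $X$ is positively associated. Their covariances are therefore a small multiple of the unknown covariance of $X$. This gives a closed inequality for that covariance, from which both Theorem \ref{thm:cov} and Theorem \ref{thm:main} follow.

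\subsection{Organization of the Paper}

Section \ref{sec:related} discusses earlier work, and Section \ref{sec:setup} sets up the model and the standard tools. Section \ref{sec:rcl} derives the equation for $Z$. Section \ref{sec:torus} treats the torus, and Section \ref{sec:cftp} passes to the stationary regime. The three theorems are proved in Sections \ref{sec:cov}--\ref{sec:crit}. Two routine estimates are proved in the Appendix.

\section{Related Work}\label{sec:related}

The model was introduced in \cite{SBF} as an infinite, discrete counterpart of the spatial birth-death network of \cite{SB}. For $h(z)=1/z$, Shneer and Stolyar \cite{SS} proved that $X_0$ has a finite second moment whenever $\eps>0$. Banerjee and Sankararaman \cite{BS} proved that it has exponential tails, and that correlations tend to zero with distance, without a rate. These are the closest results to ours. They give $\Var X_0=O(\eps^{-2})$, which does not decide whether a queue concentrates. The moment computation in Lemma \ref{lem:mom} follows \cite{SS,BS}, and the backward construction is that of Loynes \cite{Loynes}, as used in \cite{SBF}.

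Heavy traffic theory begins with Kingman's exponential limit for one queue \cite{Kingman}. For a fixed generalized Jackson network the limit is a reflected Brownian motion \cite{Reiman,GZ}, and the fluctuations of a queue are comparable to its mean. Atar \cite{Atar} treats growing Jackson networks in heavy traffic with mean-field interaction. In our setting the number of queues is infinite from the start and the interaction is local, and reflection at zero disappears from the limit. We know of no earlier heavy traffic limit theorem for the network of \cite{SBF}.

Free field limits are familiar for gradient interface models \cite{NS,GOS}, where the proofs use an explicit Gibbs measure. We borrow three general ideas. Correcting an observable in order to cancel a fast term is the perturbed test function method \cite{Kushner}. Subtracting the solution of a linear equation and bounding the remainder is as in Da Prato and Debussche \cite{DPD}. The covariance inequality for Lipschitz functions of associated variables is due to Newman \cite{Newman}.

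\section{Problem Setup}\label{sec:setup}

We always take $0\le\eps\le\frac12$. Constants $c,C$ may depend on $d$, $a$, $h$ and on fixed exponents, but not on $\eps$, on time or on position. A quantity is $O(m^{-\infty})$ if it is $O(m^{-K})$ for every $K$. Products of fields are taken coordinatewise, so that $(u\,av)_i=u_i(av)_i$. We put $(\nabla_jv)_i:=v_{i+j}-v_i$, and $\nabla^r$ stands for any product of $r$ such operators with $j\in B_{4L}$.

\subsection{Framework}

The departure rate of queue $i$ is $R_i:=x_ih(I_i)$, read as $0$ when $x_i=0$. By \eqref{eq:h}, $R_i\le\bar R:=\max(1,1/\beta_-)$. The driving data are independent Poisson processes $\mathcal A_i$ on $\R$, of intensity $\lambda$, and $\mathcal D_i$ on $\R\times[0,\bar R]$, of intensity $1$. An atom of $\mathcal A_i$ adds a customer to queue $i$. An atom $(t,z)$ of $\mathcal D_i$ removes one if $z\le R_i(t-)$. The construction in \cite[Appendix A]{SBF} only needs bounded rates and finite range, so it defines the process from any initial condition. The same rules define the process on a torus.

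Let $M_i^+$ and $M_i^-$ be the compensated counting processes of the arrivals and of the actual departures at $i$. With $b_i:=\lambda-R_i$ and $M:=M^+-M^-$, we have $dx=b\,dt+dM$.

\subsection{Monotonicity}

If $x\le y$ and $x_i=y_i$, then $R_i(x)\ge R_i(y)$. Hence no event destroys the order between two copies with the same driving data, as in \cite[Section 3.3]{SBF}. For the same reason, the queue lengths increase if we add arrivals, delete atoms of the $\mathcal D_i$, or decrease $h$. We may therefore define $X(t)$ as the increasing limit, as $T\to\infty$, of the network started empty at time $-T$. When finite, it solves the dynamics, is adapted to the driving data, and is stationary in space and time.

\subsection{Stochastic Stability}

Call a copy of the dynamics \emph{homogeneous} if its initial state is translation invariant in law, has finite moments of all orders, and is independent of the future driving data.

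\begin{lemma}\label{lem:mom}
Let $\eps>0$ and let $p\ge1$ be an integer. Then $\E X_0^p\le C_p\eps^{-p}$. Every homogeneous copy satisfies $\E x_0(t)^{p+1}\le\E x_0(0)^{p+1}+C_p\,t\,\eps^{1-p}$.
\end{lemma}

\begin{proof}
By \eqref{eq:h}, $h(z)\ge1/(z+C)$. Using $s^2/z\ge2s/A-z/A^2$, we get
\[
x_0^pR_0\ge 2x_0^p/A-x_0^{p-1}(I_0+C)/A^2 .
\]
H\"older's inequality and translation invariance give $\E[x_0^{p-1}I_0]\le A\,\E x_0^p$. Therefore
\[
\frac d{dt}\E x_0^{p+1}\le\E\big[(p+1)x_0^pb_0+C_p(1+x_0^{p-1})\big]\le\E\Big[-\frac{\eps}{A}x_0^p+C_p'(1+x_0^{p-1})\Big].
\]
The last integrand is at most $C_p\eps^{1-p}$, which gives the second claim. For the empty initial condition, the left side is non-negative by monotonicity. Thus $\eps\E x_0^p\le C_p(1+\E x_0^{p-1})$, and the first claim follows by induction and monotone convergence.
\end{proof}

\subsection{Association}

\begin{lemma}\label{lem:newman}
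Let $F,F'$ depend on finitely many coordinates. Suppose that $|F(x)-F(y)|\le\sum_i\ell_i|x_i-y_i|$, and likewise for $F'$ with constants $\ell_i'$. Then, at any fixed time, $\Cov(X_i,X_j)\ge0$ and
\[
|\Cov(F(X),F'(X))|\le\sum_{i,j}\ell_i\ell'_j\Cov(X_i,X_j).
\]
\end{lemma}

\begin{proof}
The Harris--FKG inequality \cite[Theorem 20.4]{LP} states that two square integrable functions of a Poisson process are non-negatively correlated if both increase when points are added in a given set and decrease when points are added outside it. By monotonicity, it applies to non-decreasing functions of $X$. Put $\Lambda:=\sum\ell_iX_i$ and $\Lambda':=\sum\ell'_iX_i$. The functions $\Lambda\pm F$ and $\Lambda'\pm F'$ are non-decreasing, so
\[
2\Cov(\Lambda,\Lambda')\pm2\Cov(F,F')=\Cov(\Lambda+F,\Lambda'\pm F')+\Cov(\Lambda-F,\Lambda'\mp F')\ge0.\qedhere
\]
\end{proof}

\subsection{Kernel and Martingale Estimates}

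Let $P_\tau$ be the kernel of $e^{-\tau H}$, so that $G=\int_0^\infty P_\tau\,d\tau$. It equals $e^{-\eps\tau}p_{\lambda A\tau}$, where $p_s$ is the law at time $s$ of the rate one walk with step law $a/A$. The local limit theorem \cite[Chapter 2]{LL} states that, uniformly in $j$,
\begin{equation}\label{eq:llt}
p_s(j)=(2\pi s)^{-d/2}(\det\Sigma)^{-1/2}e^{-j\cdot\Sigma^{-1}j/(2s)}+o(s^{-d/2}).
\end{equation}
The next two lemmas are proved in the Appendix.

\begin{lemma}\label{lem:hk}
There is $c_0>0$ such that, for $r\in\{0,1,2\}$,
\begin{equation}\label{eq:hk}
|\nabla^rP_\tau(j)|\le C(1+\tau)^{-(d+r)/2}\exp\Big(-\frac{\eps\tau}2-\frac{|j|}{\sqrt{1+\tau}}-2c_0\sqrt\eps|j|\Big).
\end{equation}
On $\Z^d$, and on every torus of side at least $\sqrt{1+\tau}$,
\begin{equation}\label{eq:norms}
\|\nabla^rP_\tau\|_1\le Ce^{-\eps\tau/2}(1+\tau)^{-r/2},\qquad\|\nabla^rP_\tau\|_2^2\le Ce^{-\eps\tau}(1+\tau)^{-d/2-r}.
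\end{equation}
\end{lemma}

\begin{lemma}\label{lem:clt}
Let $N=\int\ip{\varphi_s}{dM(s)}$, where $\varphi$ is deterministic and $v:=2\lambda\int\|\varphi_s\|_2^2\,ds<\infty$. Then
\[
|\E e^{\ii N}-e^{-v/2}|\le Cv\Big(\sup_{s,j}\E|b_j(s)|+\sup_s\|\varphi_s\|_\infty\Big).
\]
\end{lemma}

We also use Bernstein's inequality for martingales \cite[Lemma 2.1]{vdG}. If $N$ is the final value of a martingale that starts at $0$, has jumps at most $J$ in size, and has predictable quadratic variation at most $v$, then
\begin{equation}\label{eq:bern}
\PP[|N|\ge z]\le2\exp\big(-z^2/(2v+2Jz)\big).
\end{equation}

\section{Rate Conservation Arguments}\label{sec:rcl}

The computations of this section hold both on $\Z^d$ and on a torus of side larger than $8L$.

\subsection{A Local Identity}

To cover Theorem \ref{thm:crit}, we let the reference level depend on time. For a $C^1$ function $m=m(t)$, put
\[
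\kappa:=Am+\beta-\tfrac12,\qquad u:=x-m,\qquad q:=u\,au,\qquad Z:=\kappa u+\tfrac12q .
\]
Let $\cB(u,v):=u\,av-v\,au$. Let $\varrho_i:=x_i\omega(I_i)$, read as $0$ when $x_i=0$. By \eqref{eq:h}, $|\varrho_i|\le C/(1+x_i)$ and
\begin{equation}\label{eq:b0}
(I-1+\beta)\,b=\lambda(I-1+\beta)-x-\varrho=-Hu-\eps m+\lambda(\beta-1)-\varrho .
\end{equation}
Since $I-1+\beta=\kappa-\frac12+au$, this can be rewritten as
\begin{equation}\label{eq:b}
(\kappa-\tfrac12)\,b=-Hu-g,\qquad g:=\eps m-\lambda(\beta-1)+\varrho+b\,au .
\end{equation}

\begin{lemma}\label{lem:drift}
When $x_j$ jumps by $\pm1$, the quantity $\ip\phi Z$ jumps by $\pm\kappa\phi_j+J^\pm_j(\phi)$, where
\[
J^\pm(\phi):=\tfrac12\big(\phi\pm\phi\,au\pm a(\phi u)\big)
\]
is evaluated before the jump. The drift of $Z$ is
\begin{equation}\label{eq:drift}
-Hu+(\lambda\beta-\eps m-\kappa\dot m)-\varrho+\tfrac12\cB(u,b)+\tfrac12\dot m(A-a)u .
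\end{equation}
\end{lemma}

\begin{proof}
The jump changes $q_i$ by $\pm\delta_{ij}(au)_i\pm a_{i-j}u_i+\delta_{ij}$, which gives the first claim. The two kinds of jump have rates $\lambda$ and $R_j=\lambda-b_j$. They therefore contribute
\[
(\kappa-\tfrac12)b+\lambda+\tfrac12(b\,au+u\,ab)
\]
to the drift. The dependence on $m(t)$ contributes $-\kappa\dot m+\frac12\dot m(A-a)u$. Add the two and substitute \eqref{eq:b}.
\end{proof}

For a homogeneous copy, $\E\,\cB(u,b)_0=0$ by the symmetry of $a$. Taking $m\equiv0$ in \eqref{eq:drift} gives
\begin{equation}\label{eq:rcl}
\frac d{dt}\E[x_0(I_0+2\beta-1)]=2\big(\lambda\beta-\eps\E x_0-\E\varrho_0\big).
\end{equation}
In the stationary regime with $h(z)=1/z$, this is the mean formula of \cite{SBF}. We will apply it to differences.

\begin{corollary}\label{cor:W}
Let $x$ start empty, let $y\ge x$ be a homogeneous copy with the same driving data, and put $D:=y-x$. Then $W(t):=\E[D_0\,(a(x+y)+2\beta-1)_0]$ satisfies
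\[
W'=-2\eps\,\E D_0-2\,\E[\varrho_0(y)-\varrho_0(x)],\qquad W\ge c\,\E[D_0y_0]\ge c\,\E D_0 .
\]
\end{corollary}

\begin{proof}
Since $\E[y_0(ax)_0]=\E[x_0(ay)_0]$, the quantity $W$ is the difference of the expectations differentiated in \eqref{eq:rcl} for $y$ and for $x$. If $D_0\ge1$, then $y_0\geq1$, and the weight in $W$ is at least $y_0-1+2\beta\ge cy_0$.
\end{proof}

\subsection{Structure of the Error}

We now choose $m(\cdot)$ so that the constant term in \eqref{eq:drift} vanishes.

\begin{definition}
A \emph{level function} is a solution of $\kappa\dot m=\lambda\beta-\eps m$ such that $m(0)$ exceeds a large constant and $\eps m(0)\le\lambda\beta$. Its \emph{clock} is $\tau(t):=\int_0^tds/\kappa(s)$.
\end{definition}

For small $\eps>0$, the constant $\lambda\beta/\eps$ is a level function. Every level function is non-decreasing and satisfies
\begin{equation}\label{eq:level}
\eps\le C/m,\qquad\dot m\le C/m,\qquad\min(\tau(t),1/\eps)\le Cm(t).
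\end{equation}
For the last bound, note that if $\eps m(t)\le\lambda\beta/2$, then $\dot m\ge\lambda\beta\dot\tau/2$ on $[0,t]$.

Fix $\delta\in(0,\frac1{20})$ and define the following functions of $m$:
\[
V:=m^{1/2+\delta},\qquad U:=V\sqrt{\gamma(m)},\qquad\eta:=m^{\delta}\,U/m=m^{2\delta}\sqrt{\gamma(m)/m}.
\]
We take $\delta$ so small that $\eta\log^2m\le Cm^{-\chi}$.

\begin{definition}
A window $(x_j)_{j\in B_{2L}}$ is \emph{regular} if $|x_j-m|\le U$ and $|x_j-x_k|\le V$ for all $j,k\in B_{2L}$. A configuration is regular if all its translated windows are. A function $F$ of the window and of $m$ has \emph{slope} $\theta$ if $|F|\le C(m+\sum_jx_j)^2$ everywhere and, on regular windows, $F$ is $C\theta$-Lipschitz and $|F|\le C\theta U$.
\end{definition}

We also write $F=(F_i)$ for the field of translates of such a function. For example, $u$, $q$ and $Z$ have slopes $1$, $U$ and $m$. A configuration is regular exactly when $\|u\|_\infty\le U$ and $\|\nabla_lu\|_\infty\le V$ for all $l\in B_{4L}$. In that case, a field of slope $\theta$ satisfies
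\begin{equation}\label{eq:slope}
\|F\|_\infty\le C\theta U,\qquad\|\nabla_lF\|_\infty\le C\theta V\quad(l\in B_{4L}).
\end{equation}

\begin{proposition}\label{prop:error}
For a level function, the drift of $Z$ is $-\kappa^{-1}HZ+\cE$. Here $\cE$ is a sum of a bounded number of terms $\nabla^rF$, where $r\in\{0,1,2\}$ and $F$ has slope $\eta\,m^{r/2-1}$.
\end{proposition}

\begin{proof}
Since $u=(Z-q/2)/\kappa$, Lemma \ref{lem:drift} gives
\[
\cE=\frac{Hq}{2\kappa}-\varrho+\tfrac12\cB(u,b)+\tfrac12\dot m(A-a)u .
\]
We have $H=\eps+\lambda(A-a)$ and $A-a=\frac12\sum_ja_j\nabla_j\nabla_{-j}$. By \eqref{eq:b} and $\cB(u,u)=0$,
\[
(\kappa-\tfrac12)\,\cB(u,b)=\lambda\cB(u,au)-\cB(u,g).
\]
Expanding the differences and using $a_j=a_{-j}$, one checks that
\begin{align*}
\cB(u,au)&=\tfrac12\sum_{j,k}a_ja_k\nabla_{-j}\nabla_{-k}F^{jk},\qquad F^{jk}_i:=u_iu_{i+j+k},\\
\cB(u,g)&=-(A-a)(ug)+\sum_ja_j\nabla_{-j}(g\nabla_ju).
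\end{align*}
So, up to bounded coefficients depending only on time, the functions $F$ are
\[
r=0:\ \ \frac{\eps q}m,\ \varrho;\qquad\quad r=1:\ \ \frac{g\nabla_ju}m;\qquad\quad r=2:\ \ \frac qm,\ \frac{F^{jk}}m,\ \frac{ug}m,\ \dot mu .
\]

Regular windows with real entries form a convex set, on which $x_0$ and $I_0$ are comparable to $m$. Lipschitz constants can thus be read from partial derivatives. On this set, \eqref{eq:h}, \eqref{eq:b0} and \eqref{eq:level} give the following bounds, up to constant factors:
\begin{equation}\label{eq:table}
\begin{array}{l|ccccc}
 &u&\nabla_ju&\varrho&b&g\\\hline
\text{size}&U&V&1/m&V/m&UV/m\\
\text{Lipschitz constant}&1&1&1/m^2&1/m&U/m
\end{array}
\end{equation}
Recall that $\sqrt m\le V\le U\le m$. By the product rule, the functions listed under $r=0$, $1$ and $2$ have slopes $U/m^2$, $UV/m^2$ and $U/m$ respectively. These are at most $\eta/m$, $\eta/\sqrt m$ and $\eta$.
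\end{proof}

\subsection{Comparison with a Linear Equation}

Fix $t$ and a finitely supported $f$, and put $\phi_s:=P_{\tau(t)-\tau(s)}*f$ for $s\le t$. Given a starting time $t_0$, define the fields $\xi(t)$ and $\zeta(t)$ by
\[
\ip f{\xi(t)}:=\int_{t_0}^t\frac{\kappa(s)}{\kappa(t)}\ip{\phi_s}{dM(s)},\qquad
\ip f{\zeta(t)}:=\frac1{\kappa(t)}\sum_\pm\int_{t_0}^t\ip{J^\pm(\phi_s)}{dM^\pm(s)} .
\]
Since $\partial_s\phi_s=H\phi_s/\kappa(s)$, the drift of $s\mapsto\ip{\phi_s}{Z(s)}$ is $\ip{\phi_s}{\cE(s)}$. Integrating and dividing by $\kappa(t)$, we obtain
\begin{equation}\label{eq:duhamel}
u(t)-\xi(t)=\zeta(t)-\frac{q(t)}{2\kappa(t)}+\frac{P_{\tau(t)-\tau(t_0)}*Z(t_0)}{\kappa(t)}+\frac1{\kappa(t)}\int_{t_0}^tP_{\tau(t)-\tau(s)}*\cE(s)\,ds .
\end{equation}
For later use, note that
\begin{equation}\label{eq:J}
|J_j^\pm(\phi)|\le C\Big(1+\max_{k\in B_L}|u_{j+k}|\Big)(a|\phi|)_j .
\end{equation}

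\section{Space Truncated Finite Systems}\label{sec:torus}

Fix $K\ge1$ and a level function. Put $m_0:=m(0)$ and $T:=m_0^K$. We run the network on the box $B_n$, $n:=\lceil T^2\rceil$, wrapped into a torus. It starts at time $t_0=0$ with $\lceil m_0\rceil$ customers in each queue.

\begin{proposition}\label{prop:torus}
For each $t\le T$, the following hold with probability $1-O(m_0^{-\infty})$, where $m=m(t)$.
\begin{enumerate}
\item The configuration at time $t$ is regular.
\item $\|u(t)-\xi(t)\|_\infty\le C\eta U\log m$.
\item On $B_{n/2}$, the configuration at time $t$ agrees with that of the infinite network with the same flat initial condition and the same driving data.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T_*>0$ be the first time at which the configuration is not regular. Fix $t\le T$. By \eqref{eq:norms} and \eqref{eq:level},
\begin{equation}\label{eq:int}
\int_0^{\tau(t)}\!\|\nabla^rP_\tau\|_1d\tau\le Cm^{1-r/2}\log m,\quad
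\int_0^{\tau(t)}\!\|P_\tau\|_2^2d\tau\le C\gamma(m),\quad
\int_0^{\tau(t)}\!\|\nabla^1P_\tau\|_2^2d\tau\le C .
\end{equation}

We begin with the martingale terms. Since $ds=\kappa(s)d\tau$, the integrals defining $\xi_i(t)$ and $\nabla_l\xi_i(t)$, for $l\in B_{4L}$, have predictable quadratic variations at most $Cm\gamma(m)$ and $Cm$. Their jumps are bounded. For $\zeta$, stop the integrals at $T_*$. By \eqref{eq:J}, the same bounds then hold with an extra factor $U/m$ on the jumps and $(U/m)^2$ on the quadratic variations. We apply \eqref{eq:bern} and a union bound over the polynomially many sites. Outside an event of probability $O(m_0^{-\infty})$, the inequality $t<T_*$ implies
\[
\|\xi\|_\infty\le U/4,\quad\|\nabla_l\xi\|_\infty\le V/4,\quad\|\zeta\|_\infty\le\eta U,\quad\|\nabla_l\zeta\|_\infty\le\eta V .
\]

Next we bound the other terms of \eqref{eq:duhamel} on $\{t<T_*\}$. The field $q/\kappa$ has slope $\eta$. The initial term is constant in space and bounded, while $\eta U\geq1$. For a term $\nabla^rF$ of $\cE$, move $\nabla^r$ onto the kernel. The quantities $\kappa\eta m^{r/2-1}U$ and $\kappa\eta m^{r/2-1}V$ increase with $m$, up to constant factors, so they may be evaluated at time $t$. By \eqref{eq:slope} and \eqref{eq:int}, the term contributes at most $C\eta U\log m$ to $u-\xi$. Letting $\nabla_l$ act on $F$, it contributes at most $C\eta V\log m$ to $\nabla_l(u-\xi)$. Thus, on $\{t<T_*\}$ and outside the exceptional event,
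\begin{equation}\label{eq:improve}
\|u-\xi\|_\infty\le C\eta U\log m,\qquad\|u\|_\infty\le U/2,\qquad\|\nabla_lu\|_\infty\le V/2,
\end{equation}
because $\eta\log m\to0$.

By another union bound, we may assume \eqref{eq:improve} at all integer times $k\le T$ with $k<T_*$. Suppose that $T_*\le T$, and take $k=\lceil T_*\rceil-1$. The thresholds $U,V$ are non-decreasing, and $m$ changes by at most $1$ on $[k,k+2]$. So some queue makes at least $V(m_0)/4$ jumps during $[k,k+2]$. As the jump rates are bounded, the probability that this happens for some queue and some $k\le T$ is $O(m_0^{-\infty})$. This proves the first two claims.

For the third, consider a site at distance more than $L$ from the boundary of $B_n$. The two systems can first disagree there only at an atom of its process $\mathcal D_i$, and only if they already disagree within distance $L$. A disagreement in $B_{n/2}$ by time $T$ therefore requires a path of $k\ge cn$ sites, with steps in $B_L$, along which such atoms occur in increasing order of time. This has probability at most $Cn^d(CT)^k/k!=O(m_0^{-\infty})$.
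\end{proof}

\section{Coupling From the Past -- Proof of Proposition \ref{prop:mix}}\label{sec:cftp}

In Sections \ref{sec:cftp}--\ref{sec:gauss}, $\eps>0$ is small and $m=\lambda\beta/\eps$ is constant. We prove Proposition \ref{prop:mix} together with the following statement.

\begin{proposition}\label{prop:reg}
The window $(X_j)_{j\in B_{2L}}$ is regular with probability $1-O(m^{-\infty})$.
\end{proposition}

\begin{proof}[Proof of Propositions \ref{prop:mix} and \ref{prop:reg}]
The function $t\mapsto\E[X_0(t)-x_0(t)]$ is non-increasing. It is therefore enough to bound it at $T:=\eps^{-\alpha}$, with $2<\alpha\le3$. Let $x$ start empty, and let $y$ start from $y_i(0):=\max(X_i(0),\lceil m\rceil)$. Both $X$ and the network started flat at $\lceil m\rceil$ lie between $x$ and $y$. By Proposition \ref{prop:torus} and Corollary \ref{cor:W}, both statements will follow from
\begin{equation}\label{eq:WT}
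W(T)=O(m^{-\infty}).
\end{equation}

Lemma \ref{lem:mom} gives $\E y_0(s)^p\le C_pm^{p+1}$ for $s\le T$ and all $p\ge2$. Put $\delta':=(\alpha-2)/2$. By Markov's inequality, the weight in $W$ exceeds $m^{1+\delta'}$ with probability $O(m^{-\infty})$. With the Cauchy--Schwarz inequality, this gives
\begin{equation}\label{eq:Wup}
W(s)\le Cm^3,\qquad W(s)\le m^{1+\delta'}\E D_0(s)+O(m^{-\infty})\qquad(s\le T).
\end{equation}
We claim that
\begin{equation}\label{eq:Wdrift}
W'(s)\le-\eps\,\E D_0(s)+O(m^{-\infty})\qquad(T/2\le s\le T).
\end{equation}
Given this, $W'\le-cm^{-2-\delta'}W+O(m^{-\infty})$ on $[T/2,T]$. Since $Tm^{-2-\delta'}\asymp m^{\delta'}$, we obtain \eqref{eq:WT}.

If $\omega\equiv0$, then \eqref{eq:Wdrift} is immediate from Corollary \ref{cor:W}. Both propositions are thus proved in that case, and in particular for $h_-(z):=1/(z-1+\beta_-)$.

For general $h$, the process $x$ dominates the network with rate $h_-$ started empty. Apply the two propositions to the latter, with an exponent in $(2,\alpha)$. For each $s\ge T/2$, they show that $x_0(s)\ge cm$ with probability $1-O(m^{-\infty})$. On this event, \eqref{eq:h} bounds the partial derivatives of $\varrho_0$ by $Cm^{-2}$ along the segment from $x$ to $y$. As $\varrho$ is bounded,
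\[
\E|\varrho_0(y)-\varrho_0(x)|\le Cm^{-2}\,\E D_0+O(m^{-\infty}).
\]
Since $m^{-2}=o(\eps)$, Corollary \ref{cor:W} again gives \eqref{eq:Wdrift}.
\end{proof}

By Proposition \ref{prop:reg}, Lemma \ref{lem:mom} and \eqref{eq:table}, the stationary solution satisfies
\begin{equation}\label{eq:stat}
\E u_0^2\le CU^2,\qquad\E|b_0|\le CV/m,\qquad\E|\varrho_0|\le C/m .
\end{equation}
Equation \eqref{eq:rcl} then gives $\E X_0=m-\eps^{-1}\E\varrho_0=m+O(1)$, which is the last claim of Theorem \ref{thm:main}.

\section{Correlations -- Proof of Theorem \ref{thm:cov}}\label{sec:cov}

In this section and the next, all fields are evaluated on $X$. Put $\cC(j):=\Cov(X_0,X_j)\ge0$, and let $\mathbf 1$ be the indicator function of $B_{4L}$.

\begin{lemma}\label{lem:dom}
If $F$ and $F'$ have slopes $\theta,\theta'\le m$, then, uniformly in $j$,
\[
|\Cov(F_0,F'_j)|\le C\theta\theta'\,(\mathbf 1*\cC)(j)+O(m^{-\infty}).
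\]
\end{lemma}

\begin{proof}
The restriction of $F$ to regular windows has a $C\theta$-Lipschitz extension $\tilde F$ to all windows. The difference $F-\tilde F$ vanishes with probability $1-O(m^{-\infty})$, and its fourth moment is polynomial in $m$ by Lemma \ref{lem:mom}. So its second moment is $O(m^{-\infty})$. The same holds for $F'$. Now apply Lemma \ref{lem:newman} to $\tilde F_0$ and $\tilde F'_j$.
\end{proof}

Define
\[
Q(j):=(1+|j|)^{-d}e^{-2c_0\sqrt\eps|j|},\qquad w(j):=w_0(j)e^{-c_0\sqrt\eps|j|}.
\]
Then $\|Q\|_1\le C\log m$, $\mathbf 1\le CQ$ and $\mathbf 1*Q\le CQ$. We integrate \eqref{eq:hk} over $\tau$, using $\eps^{1-r/2}e^{-\eps\tau/2}\le C(1+\tau)^{r/2-1}$ for the first bound below, and get
\begin{equation}\label{eq:green}
m^{r/2-1}|\nabla^rG|\le CQ\quad(r=0,1,2),\qquad G\le Cw\log m .
\end{equation}

\begin{proposition}\label{prop:closed}
Uniformly on $\Z^d$,
\[
|\cC-\lambda\kappa G|\le C\eta\;Q*(\cC+\lambda\kappa G)+O(m^{-\infty}).
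\]
\end{proposition}

\begin{proof}
We apply rate conservation to $Z_0Z_j$, which is justified by Lemma \ref{lem:mom}. Let $\cC_Z(j):=\Cov(Z_0,Z_j)$ and $Y(j):=\Cov(Z_0,\cE_j)$. The drift of $Z_j$ has mean zero, so Proposition \ref{prop:error} gives
\begin{equation}\label{eq:lyap}
\frac2\kappa\,(H\cC_Z)(j)=\Gamma(j)+Y(j)+Y(-j).
\end{equation}
Here $\Gamma(j)$ is the expectation of the sum, over all possible jumps, of the jump rate times the product of the jumps of $Z_0$ and $Z_j$. By Lemma \ref{lem:drift}, \eqref{eq:J}, \eqref{eq:stat} and $\E R_0=\lambda$,
\[
|\Gamma-2\lambda\kappa^2\delta_0|\le C\eta\kappa^2\,\mathbf 1 .
\]
All functions in \eqref{eq:lyap} are bounded, so we may convolve with $G$. Recall that $Z$ has slope $m$. By Lemma \ref{lem:dom} and \eqref{eq:green}, a term $\nabla^rF$ of $\cE$ contributes to $|G*Y|$ at most
\[
|\nabla^rG|*|\Cov(Z_0,F_\cdot)|\le C\eta m\;Q*\cC+O(m^{-\infty}).
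\]
Since $G$, $Q$ and $\cC$ are even, the same bound holds for $Y(-\,\cdot)$. Hence
\[
|\kappa^{-2}\cC_Z-\lambda\kappa G|\le C\eta\;Q*(\cC+\lambda\kappa G)+O(m^{-\infty}).
\]
Finally, $Z/\kappa=u+q/(2\kappa)$, and $q/\kappa$ has slope $\eta$. Lemma \ref{lem:dom} thus gives $|\kappa^{-2}\cC_Z-\cC|\le C\eta\,\mathbf 1*\cC+O(m^{-\infty})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cov}]
We first check that $Q*w\le Cw\log m$. By the triangle inequality,
\[
e^{c_0\sqrt\eps|j|}(Q*w)(j)\le\sum_i(1+|j-i|)^{-d}e^{-c_0\sqrt\eps|j-i|}\,w_0(i).
\]
For $|i|\ge|j|/2$ we have $w_0(i)\le Cw_0(j)$, so these terms sum to at most $Cw_0(j)\log m$. The other terms sum to at most $C(1+|j|)^{-d}\sum_{|i|<|j|/2}w_0(i)\le Cw_0(j)$.

The function $\Delta:=|\cC-\lambda\kappa G|$ is bounded. By Proposition \ref{prop:closed} and \eqref{eq:green},
\[
\Delta\le C\eta\,Q*\Delta+C\eta m(\log m)^2w+O(m^{-\infty}).
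\]
As $\eta\log m\to0$, iterating this inequality gives a geometric series. Therefore $\Delta\le C\eta m(\log m)^2w+O(m^{-\infty})$. Since $\lambda\kappa=m+O(1)$, the first claim follows.

For $|j|\le K\eps^{-1/2}$ we have $G(j)\ge c_Kw_0(j)$. This follows by integrating \eqref{eq:llt} over times of order $1+|j|^2$ if $d\geq2$, and of order $1/\eps$ if $d=1$. It gives the second claim. The asymptotics of $G(0)=\int_0^\infty e^{-\eps\tau}p_{\lambda A\tau}(0)\,d\tau$, and hence those of the variance, also follow from \eqref{eq:llt}.
\end{proof}

\section{Gaussian Limits -- Proofs of Theorem \ref{thm:main} and Corollary \ref{cor:limits}}\label{sec:gauss}

Throughout this section, $f$ is supported on at most $\eps^{-K}$ sites. The spectrum of $H$ lies in $[\eps,2]$, and the kernel $G$ is non-negative. Therefore
\begin{equation}\label{eq:sigma}
cm\|f\|_2^2\le\sigma(f)^2\le\sigma(|f|)^2\le Cm^2\|f\|_2^2,\qquad\|f\|_1^2\le\eps^{-K}\sigma(f)^2 .
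\end{equation}

\begin{lemma}\label{lem:var}
If $F$ has slope $\theta\in[m^{-2},m]$, then $\Var\ip fF\le C\theta^2\sigma(|f|)^2$.
\end{lemma}

\begin{proof}
Put $\bar f:=|f|$. The operator $\cC$ is positive semi-definite and commutes with translations. By the Cauchy--Schwarz inequality, $\ip{\bar f}{(k*\cC)\bar f}\le\|k\|_1\ip{\bar f}{\cC\bar f}$ for any summable kernel $k$. The same holds for $G$. Proposition \ref{prop:closed} now gives
\[
\ip{\bar f}{\cC\bar f}\le\sigma(\bar f)^2+C\eta\log m\,\big(\ip{\bar f}{\cC\bar f}+\sigma(\bar f)^2\big)+O(m^{-\infty})\|f\|_1^2 .
\]
With \eqref{eq:sigma}, it follows that $\ip{\bar f}{\cC\bar f}\le C\sigma(\bar f)^2$. By Lemma \ref{lem:dom}, $\Var\ip fF\le C\theta^2\ip{\bar f}{\cC\bar f}+O(m^{-\infty})\|f\|_1^2$, and the claim follows.
\end{proof}

The coordinates of $Z$ and $\cE$ are stationary and square integrable, and $\|P_\tau\|_1=e^{-\eps\tau}$. We can therefore let $t_0\to-\infty$ in \eqref{eq:duhamel}, with convergence in $L^2$, and the initial term disappears. From now on, $\xi$ and $\zeta$ are defined with $t_0=-\infty$.

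\begin{proposition}\label{prop:L2}
$\E\big[\ip f{X(t)-\E X_0-\xi(t)}^2\big]\le C(\eta\log m)^2\sigma(|f|)^2$.
\end{proposition}

\begin{proof}
The left side is the variance of $\ip f{u(t)-\xi(t)}$. We bound the standard deviation of each term in \eqref{eq:duhamel}. By the It\^o isometry, \eqref{eq:J} and \eqref{eq:stat},
\[
\E\ip f{\zeta(t)}^2\le C\eta^2\int_{-\infty}^t\|\phi_s\|_2^2\,ds=\frac{C\eta^2}{2\lambda}\,\sigma(f)^2 .
\]
Lemma \ref{lem:var} bounds the standard deviation of $\ip f{q/\kappa}$ by $C\eta\,\sigma(|f|)$. A term $\nabla^rF$ of $\cE$ gives
\[
\int_0^\infty\ip f{(\nabla^rP_\tau)*F(t-\kappa\tau)}\,d\tau .
\]
This is a linear combination of space-time translates of $\ip fF$. By Minkowski's inequality, Lemma \ref{lem:var} and \eqref{eq:norms}, its standard deviation is at most
\[
C\eta\,m^{r/2-1}\sigma(|f|)\int_0^\infty\|\nabla^rP_\tau\|_1\,d\tau\le C\eta\log m\;\sigma(|f|).\qedhere
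\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:L2}, replacing $X(t_l)-\E X_0$ with $\xi(t_l)$ changes the characteristic function by at most $CS\eta\log m$. We have
\[
\sum_l\ip{f_l}{\xi(t_l)}=\int\ip{\varphi_s}{dM(s)},\qquad\varphi_s:=\sum_{l:\,t_l\ge s}e^{-(t_l-s)H/\kappa}f_l .
\]
The quantity $v=2\lambda\int\|\varphi_s\|_2^2ds$ is exactly the variance of $\sum_l\ip{f_l}{\Xi(t_l)}$, and $v\le S^2$. By \eqref{eq:sigma}, $\|\varphi_s\|_\infty\le\sum_l\|f_l\|_2\le CS/\sqrt m$. By \eqref{eq:stat}, the error in Lemma \ref{lem:clt} is at most $CS^2(V/m+S/\sqrt m)$. Both errors are bounded by $C\eps^\chi(S+S^3)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:limits}]
For part 1, take $f$ to be a multiple of $\delta_0/\sigma(\delta_0)$, and note that $\sigma(\delta_0)^2\sim mG(0)$ tends to infinity and is $o(m^2)$. For part 2, take a fixed finitely supported function divided by $\sqrt m$, and use $G\uparrow G_*$.

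For part 3, take $f=\sqrt{A/\beta}\,\eps^{1+d/4}\psi(\sqrt\eps\,\cdot)$. Then $\|f\|_2\le C\eps$, so $S$ is bounded by \eqref{eq:sigma}. It remains to find the limit of the covariance of $\Xi$. The symbol $\hat H(\kk)=\eps+\lambda\sum_ja_j(1-\cos\kk\cdot j)$ satisfies
\[
1\le\eps^{-1}\hat H(\sqrt\eps\,\kk)\longrightarrow\Omega(\kk):=1+\tfrac12\kk\cdot\Sigma\kk .
\]
Also $\eps\kappa\to\beta$ and $\lambda A\to1$. The Riemann sums for $\hat\psi(\kk)$ converge, and are $O((1+|\kk|)^{-d})$ on $\eps^{-1/2}[-\pi,\pi]^d$. By Parseval's formula and dominated convergence, the covariance for the pairs $(\psi,s)$ and $(\psi',t)$ tends to
\[
(2\pi)^{-d}\int_{\R^d}\hat\psi(\kk)\overline{\hat\psi'(\kk)}\;\frac{e^{-|t-s|\Omega(\kk)}}{\Omega(\kk)}\,d\kk .
\]
This is the covariance of the stationary solution of the stated equation.
\end{proof}

\section{The Critical Load -- Proof of Theorem \ref{thm:crit}}\label{sec:crit}

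Constants in this section may depend on the bound on $\eps\sqrt t$. Let $m(\cdot)$ be the level function with $m_0=\lceil t^{1/8}\rceil$, and let $y$ be the network on $\Z^d$ started flat at $m_0$. We first prove the theorem for $y$, and then compare $y$ with $x$.

The level equation reads $(\kappa^2)'=2A(\lambda\beta-\eps m)$. The right side is at most $2\beta$, and it is at least $A\lambda\beta$ as long as $\eps m\le\lambda\beta/2$. Hence $m(s)\asymp\mu(s)\asymp\sqrt t$ for $s\in[t/2,t]$. The difference between the values of $\kappa^2$ for the two ordered solutions $m$ and $\mu$ is non-increasing. It follows that $0\le m(t)-\mu(t)\le Cm_0^2/\sqrt t\to0$.

Apply Proposition \ref{prop:torus} with $K=8$. With probability tending to one, for each fixed $i$,
\[
y_i(t)-\mu=\xi_i(t)+O\big(\mu^{3\delta}\gamma(\mu)\log\mu\big)=\xi_i(t)+o\big(\sqrt{\mu\gamma(\mu)}\big),
\]
where $\xi$ is the linear field on the torus. By the same proposition and \eqref{eq:table}, $\sup_{s\le t}\E|b_j(s)|\to0$ on the torus. We may thus apply Lemma \ref{lem:clt} to any fixed linear combination of the variables $\xi_i(t)/\sqrt{\mu\gamma(\mu)}$. It shows that $\xi(t)$ is asymptotically Gaussian on this scale, with covariance
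\begin{equation}\label{eq:vt}
v_t(j):=2\lambda\int_0^t\frac{\kappa(s)^2}{\kappa(t)^2}\,P_{2(\tau(t)-\tau(s))}(j)\,ds,\qquad v_t:=v_t(0).
\end{equation}
Here we replaced the torus kernel with that of $\Z^d$, which costs $O(m_0^{-\infty})$ by \eqref{eq:hk}. We have $v_t\le C\mu\gamma(\mu)$ by \eqref{eq:int}. The matching lower bound follows from \eqref{eq:llt} on restricting the integral to $s\ge t/2$.

If $\eps=0$, then $\kappa(s)^2=\kappa(0)^2+2\beta s$ and $\tau(s)=(\kappa(s)-\kappa(0))/\beta$. This gives the formula for $\mu$. Writing $\kappa=\kappa(t)\sim A\mu$, it also gives
\[
v_t(j)=\frac{2\lambda}{\beta\kappa^2}\int_{\kappa(0)}^\kappa z^3\,p_{2(\kappa-z)/\beta}(j)\,dz .
\]
For $d\geq3$ this is asymptotic to $\mu G_*(j)$, by dominated convergence. For $d\le2$ the stated asymptotics follow from \eqref{eq:llt}, using $\int_0^1z^3(1-z)^{-1/2}dz=\frac{32}{35}$ when $d=1$.

It remains to show that $D_0(t)=y_0(t)-x_0(t)$ is $o(t^{1/4})$ in probability. For large $s\le t$ we have $s^{-1/3}\ge\eps$. So $x$ dominates the network started empty at load $1-s^{-1/3}$. Propositions \ref{prop:mix} and \ref{prop:reg}, applied to that network with $\alpha=3$, show that $x_0(s)\ge cs^{1/3}$ with probability $1-O(s^{-\infty})$. Since $|\varrho_0(x)|+|\varrho_0(y)|\le C/(1+x_0)$, Corollary \ref{cor:W} gives
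\[
c\,\E[D_0(t)y_0(t)]\le W(t)\le Cm_0^2+C\int_0^t(1+s)^{-1/3}ds\le Ct^{2/3}.
\]
But $y_0(t)\ge c\sqrt t$ with probability tending to one. Hence $D_0(t)=O(t^{1/6})$ in probability. By translation invariance the same holds at each fixed site, which completes the proof.\qed

\section{Discussion and Conclusion}

Near capacity, the infinite network behaves like a field near a continuous phase transition. Its mean level, correlation length and correlation time diverge like $\eps^{-1}$, $\eps^{-1/2}$ and $\eps^{-2}$. At large scales, the interference sequence enters only through $A$ and $\Sigma$, and the rate function only through $\beta$. In particular, the Shannon rate and its low signal-to-interference approximation have the same scaling limit, up to the value of $\beta$.

For provisioning, the main consequence is that a heavily loaded queue is long but predictable. Interference ties each queue to a growing number of others, so its relative fluctuations vanish, whereas those of an isolated queue remain of order one. Extensions to long range interference and to general file sizes are left open.

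\appendix

\section{Proof of Lemma \ref{lem:hk}}

We have $P_\tau(j)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}e^{\ii\kk\cdot j-\tau\hat H(\kk)}d\kk$. The integrand is entire and periodic, so we may replace $\kk$ with $\kk+\ii y$ for real $y$. Because the support of $a$ generates $\Z^d$, for $|y|\le2$ we have
\[
\operatorname{Re}\hat H(\kk+\ii y)=\eps+\lambda\sum_ja_j\big(1-\cos(\kk\cdot j)\cosh(y\cdot j)\big)\ge\eps+c|\kk|^2-C|y|^2 .
\]
The multiplier of $\nabla^r$ has modulus at most $C(|\kk|+|y|)^r$. Therefore
\[
|\nabla^rP_\tau(j)|\le C(1+\tau)^{-d/2}\big((1+\tau)^{-1/2}+|y|\big)^r\,e^{-y\cdot j-\eps\tau+C\tau|y|^2}.
\]
Take $y$ in the direction of $j$, with $|y|=(1+\tau)^{-1/2}+2c_0\sqrt\eps$. If $c_0$ is small, then $C\tau|y|^2\le C'+\eps\tau/4$ and $|y|^r\le C(1+\tau)^{-r/2}e^{\eps\tau/4}$. This proves \eqref{eq:hk}.

Summing over $j$ gives the $\ell^1$ bound in \eqref{eq:norms}. The kernel on a torus is the periodization of $P_\tau$. Periodization does not increase the $\ell^1$ norm. If the side is at least $\sqrt{1+\tau}$, it changes the $\ell^\infty$ bound from \eqref{eq:hk} by at most a constant factor. The $\ell^2$ bound follows from $\|\cdot\|_2^2\le\|\cdot\|_1\|\cdot\|_\infty$.\qed

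\section{Proof of Lemma \ref{lem:clt}}

By approximation in $L^2$, we may assume that $\varphi$ has bounded support in space and time. Let $N_s$ be the integral up to time $s$, and put $v(s):=2\lambda\int_s^\infty\|\varphi_{s'}\|_2^2\,ds'$. The drift of $\exp(\ii N_s-v(s)/2)$ is this quantity, of modulus at most one, multiplied by
\[
\sum_j\Big[\lambda(e^{\ii\varphi_j}-1-\ii\varphi_j)+R_j(e^{-\ii\varphi_j}-1+\ii\varphi_j)+\lambda\varphi_j^2\Big]=\sum_j\Big[\tfrac12b_j\varphi_j^2+O(|\varphi_j|^3)\Big].
\]
Take expectations and integrate over $s$.\qed

\end{document}
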